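\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\reu}{\mathbb{R}^{1+n}_+}
\newcommand{\ree}{\mathbb{R}^{1+n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\NT}{\widetilde{N}_*}
\newcommand{\av}{\mathsf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\title[Uniqueness via the Laplace transform]{Uniqueness for Dirichlet problems of elliptic systems via the Laplace transform}
\author{Claude}
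\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auscher and Egert proved that, for elliptic systems with transversally independent coefficients, existence in the adjoint regularity problem implies uniqueness in the $L^p$ Dirichlet problem, and likewise with the two problems exchanged. We give a short proof in their full range of exponents. It uses neither layer potentials nor the inverse of the operator on the whole space. For $p\ge2$ it also removes their restriction on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,m\ge1$. This note concerns weak solutions $u:\reu\to\C^m$ of the system
\begin{equation}\label{eq:system}
 \cL u:=-\div\big(A(x)\nabla u\big)=0,\qquad t>0,\ x\in\R^n,
\end{equation}
where the elliptic matrix $A$ is complex, bounded, measurable and independent of $t$. Such solutions need not be locally bounded. In the Dirichlet problem one prescribes boundary values in $L^p$ and controls $u$ by a non-tangential maximal function. In the regularity problem the boundary values lie in $\dot W^{1,p}$ and the control is on $\nabla u$.

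Auscher and Egert \cite{AE} showed that existence in either problem for $(\cL^*,p')$ gives uniqueness in the other one for $(\cL,p)$, when $p$ lies in a certain interval around $2$. Earlier results of this kind \cite{KP,AAAHK,HMM} needed De~Giorgi--Nash--Moser estimates. The argument of \cite{AE} pairs a null solution with a compactly supported function $G$, and its main task is to control $H=(\cL^*)^{-1}G$ in non-tangential norms. For this, $H$ is represented through the abstract single layer operators of \cite{R}, and the $L^p$ and $\dot W^{-1,p}$ bounds of \cite{AS} for these operators and their derivatives are applied.

That task disappears if one gives up compact support in $t$. We take
\[
 G(t,x)=e^{-\lambda t}g(x),\qquad H(t,x)=e^{-\lambda t}h(x).
\]
Then $\cL^*H=G$ is a system for $h$ on $\R^n$, which the Lax--Milgram lemma solves for $\lambda$ near $i$. If also $\Re\lambda>0$, the non-tangential estimates for $H$ are just the Hardy--Littlewood maximal theorem for $h$ and $\nabla_xh$. We conclude that the Laplace transform in $t$ of a null solution vanishes on an open set, so the solution is zero. The hypothesis on $p$ enters only through the boundedness of a resolvent, and for $p\ge2$ it is not needed.

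Section~\ref{sec:setup} contains the statements and the relation to earlier work. In Section~\ref{sec:test} we reduce uniqueness to the integrability of $h$, which is checked in Section~\ref{sec:tangential}. Section~\ref{sec:large} gives the improvement for $p\ge2$. An elementary lemma on Whitney averages is proved in Section~\ref{sec:technical}.

\section{Setup, results and strategy of proofs}\label{sec:setup}

\subsection{Notation and general assumptions}

We omit target spaces from the notation, and split vectors as $\xi=[\xi_\perp,\xi_\parallel]\in\C^m\times\C^{mn}$, so that $\nabla=[\partial_t,\nabla_x]$. Brackets $\dual\cdot\cdot$ denote the integral pairing, antilinear in the second entry. We write $\fint$ for an average and $\HL$ for the Hardy--Littlewood maximal operator on $\R^n$.

Let $\cH$ be the space of $f\in L^2(\R^n;\C^{m(1+n)})$ with $f_\parallel$ curl free. As in \cite{AE}, the matrix $A=A(x)$ is bounded and measurable, and for some $\kappa>0$,
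\begin{equation}\label{eq:accretive}
 \Re\dual{Af}{f}\ge\kappa\|f\|_2^2,\qquad f\in\cH.
\end{equation}
Integration in $t$ gives G\aa rding's inequality
\begin{equation}\label{eq:garding}
 \Re\dual{A\nabla z}{\nabla z}\ge\kappa\|\nabla z\|_2^2,\qquad z\in W^{1,2}(\ree).
\end{equation}
The operator $\cL^*$ has the matrix $A^*$, which satisfies the same assumptions. Solutions are weak solutions of class $W^{1,2}_{loc}(\reu)$.

With $W(t,x):=(t/2,2t)\times B(x,t)$, put
\[
 \av_tF(x):=\fint_{W(t,x)}|F|,\qquad
 NF:=\sup_{t>0}\av_tF,\qquad
 \NT F(x):=\sup_{t>0}\Big(\fint_{W(t,x)}|F|^2\Big)^{1/2}.
\]
Note that $NF\le\NT F$. We say that $F$ has \emph{trace} $f$ if
\[
 \lim_{t\to0}\fint_{W(t,x)}|F(s,y)-f(x)|\,ds\,dy=0\qquad\text{for a.e. }x\in\R^n.
\]

\subsection{Main results}

For $1<p<\infty$ the two problems are as follows.
\begin{itemize}
\item[$(D)_p^{\cL}$] Given $f\in L^p(\R^n)$, find $u$ with $\cL u=0$, $\NT u\in L^p$ and trace $f$.
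\item[$(R)_p^{\cL}$] Given $f\in\dot W^{1,p}(\R^n)$, find $u$ with $\cL u=0$, $\NT(\nabla u)\in L^p$ and trace $f$.
\end{itemize}
\emph{Existence} means that every datum admits a solution. No estimate is assumed. In $(R)_p^{\cL}$ one may work modulo constants, since a constant can be added to both $u$ and $f$. In either problem, \emph{uniqueness} amounts to saying that a solution with trace $0$ vanishes.

Let $\cH_{\cL}$ be the interval of coincidence of Hardy spaces from \cite{AS,AE}. It is open and contains $2$; its definition is recalled in Section~\ref{sec:resolvent}. The next two statements are \cite[Theorems~2.1 and~2.2]{AE}.

\begin{thm}\label{thm:D}
Suppose $1<p<\infty$ and $p'\in\cH_{\cL^*}$. If existence holds for $(R)_{p'}^{\cL^*}$, then uniqueness holds for $(D)_p^{\cL}$.
\end{thm}

\begin{thm}\label{thm:R}
Suppose $1<p<\infty$ and $p\in\cH_{\cL}$. If existence holds for $(D)_{p'}^{\cL^*}$, then uniqueness holds for $(R)_p^{\cL}$.
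\end{thm}

The method also gives the following complement, whose proof involves no Hardy spaces.

\begin{thm}\label{thm:large}
For $2\le p<\infty$, both implications are valid without the conditions $p'\in\cH_{\cL^*}$ and $p\in\cH_{\cL}$. They remain valid if \eqref{eq:accretive} is weakened to \eqref{eq:garding}.
\end{thm}

\subsection{Comparison to earlier results}

\begin{rem}[On what is borrowed]
The cut-off identity \eqref{eq:green} and the correction of $H$ by a solution with the same trace are taken from \cite{AE}, where they are credited to \cite{AAAHK,HMM}. Lemma~\ref{lem:whitney} consists of known facts, see \cite{KP,AE}; we include the proof. Proving uniqueness from a resolvent by the Laplace transform is classical for abstract Cauchy problems \cite[Section~4.1]{P}. For imaginary $\lambda$, the operators $\cL_\lambda$ of Section~\ref{sec:tangential} and their algebraic link with first order resolvents appear in \cite[Lemma~6.8]{ABE}, for a different purpose. Our contribution is the use of separated test functions in this uniqueness problem.
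\end{rem}

\begin{rem}[On related results]
For block diagonal $A$, the argument of \cite{AE} is streamlined in \cite[Section~21]{AEbook}, still with $H=(\cL^*)^{-1}G$ for compactly supported $G$. The block structure gives there some exponents that we do not reach. The duality theory of \cite{AM} concerns the Dirichlet problem with square function control, which is a different solution class. We do not reprove the layer potential representation of \cite{AE}, since it is no longer needed for uniqueness.
\end{rem}

\subsection{Strategy of the proofs}

Let $\cL u=0$ with trace $0$, and let $\cL^*H=G$. The existence hypothesis supplies a solution $v$ of $\cL^*v=0$ with the same trace as $H$. Then $w:=H-v$ solves $\cL^*w=G$ and has trace $0$. If $\theta$ is a real Lipschitz function with compact support in $\reu$, we may test the equation for $w$ with $\theta u$ and the equation for $u$ with $\theta w$. Subtracting the results gives
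\begin{equation}\label{eq:green}
 \dual{\theta u}{G}=\dual{A(u\nabla\theta)}{\nabla w}-\dual{A\nabla u}{w\nabla\theta}.
\end{equation}
In both theorems one of $u,w$ is $O(t)$ and the other is $o(1)$, in an averaged sense, as $t\to0$ and as $t\to\infty$. This is exactly what makes the right-hand side disappear when $\theta\to1$.

\subsection{Standard estimates on weak solutions}

Let $W'(t,x):=(t,3t/2)\times B(x,t/2)$. If $w$ solves $\cL w=G$ or $\cL^*w=G$ in $\reu$ with $G$ bounded, then
\begin{equation}\label{eq:interior}
 \Big(\fint_{W'(t,x)}\big(|w|^2+t^2|\nabla w|^2\big)\Big)^{1/2}
 \lesssim\av_tw(x)+t^2\sup_{W(t,x)}|G|.
\end{equation}
For $G=0$ this combines Caccioppoli's inequality with the reverse H\"older inequality for solutions. Both require only \eqref{eq:garding}; see \cite{B}, and \cite{IN} for lowering the exponent to $1$. In general, let $z\in W_0^{1,2}(W(t,x))$ be the Lax--Milgram solution of the same equation as $w$. By \eqref{eq:garding} and Poincar\'e's inequality, the quadratic means of $z$ and $t\nabla z$ on $W(t,x)$ are at most $Ct^2\sup_{W(t,x)}|G|$. Now apply the homogeneous case to $w-z$.

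\section{Testing with separated functions}\label{sec:test}

\begin{prop}\label{prop:criterion}
Let $1<p<\infty$ and let $\Omega$ be a non-empty open subset of $\{\Re\lambda>0\}$. Suppose that for all $\lambda\in\Omega$ and $g\in C_0^\infty(\R^n)$ we are given $h\in W^{1,2}(\R^n)$ with
\begin{equation}\label{eq:separated}
 \cL^*(e^{-\lambda t}h)=e^{-\lambda t}g\qquad\text{in }\reu.
\end{equation}
\begin{enumerate}
\item[(i)] If every such $h$ is in $W^{1,p'}$, then existence for $(R)_{p'}^{\cL^*}$ implies uniqueness for $(D)_p^{\cL}$.
\item[(ii)] If every such $h$ is in $L^{p'}$, then existence for $(D)_{p'}^{\cL^*}$ implies uniqueness for $(R)_p^{\cL}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cL u=0$ with trace $0$, where $\NT u\in L^p$ in case (i) and $\NT(\nabla u)\in L^p$ in case (ii). Fix $\lambda\in\Omega$ and $g$, and set $H:=e^{-\lambda t}h$ and $G:=e^{-\lambda t}g$. Implicit constants may depend on these choices, but not on $t$, $x$ or the cut-off parameters below.

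\smallskip
\emph{Step 1: The corrector.} By Lebesgue's differentiation theorem, $H$ has trace $h$. Since $|e^{-\lambda t}|\le1$,
\[
 NH\le\HL h,\qquad N(\nabla H)\le|\lambda|\,\HL h+\HL(\nabla_xh).
\]
Let $v$ solve the adjoint problem with datum $h$ and put $w:=H-v$. Then $\cL^*w=G$ and $w$ has trace $0$. The maximal theorem gives $N(\nabla w)\in L^{p'}$ in case (i) and $Nw\in L^{p'}$ in case (ii). By Lemma~\ref{lem:whitney}, in both cases one of the functions
\[
 t\mapsto\|\av_tu\|_p,\qquad t\mapsto\|\av_tw\|_{p'}
\]
is at most $Ct$ on $(0,\infty)$, while the other is bounded and tends to $0$ at both ends of this interval.

Put $G_t^*(x):=\sup_{W(t,x)}|G|$. As $g$ has compact support,
\[
 \gamma(t):=\|G^*_t\|_{p'}\lesssim(1+t)^{n/p'}e^{-t\Re\lambda/2}.
\]
So $t^2\gamma(t)$ is at most $Ct$ and also tends to $0$ at both ends. It follows that
\[
 \delta(t):=t^{-1}\|\av_tu\|_p\big(\|\av_tw\|_{p'}+t^2\gamma(t)\big)
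\]
is finite and tends to $0$ as $t\to0$ and as $t\to\infty$.

\smallskip
\emph{Step 2: Estimates on slabs.} Let $E:=|u||\nabla w|+|w||\nabla u|$. The Cauchy--Schwarz inequality and \eqref{eq:interior} give
\[
 \fint_{W'(t,x)}E\lesssim t^{-1}\av_tu(x)\big(\av_tw(x)+t^2G_t^*(x)\big).
\]
Integrating in $x$ and using Tonelli's theorem and H\"older's inequality, we get
\begin{equation}\label{eq:slab}
 \frac1t\int_t^{3t/2}\!\!\int_{\R^n}E\lesssim\delta(t).
\end{equation}
In particular, $E$ is integrable on $[a,b]\times\R^n$ whenever $0<a<b<\infty$. Likewise, $\fint_{W'(t,x)}|u||G|\lesssim\av_tu(x)\,G_t^*(x)$ yields
\[
 \int_t^{3t/2}\!\!\int_{\R^n}|u||G|\lesssim t\,\|\av_tu\|_p\,\gamma(t)\lesssim t(1+t)\gamma(t).
\]
Summing over $t=(3/2)^j$, $j\in\mathbb Z$, shows that $|u||G|$ is integrable on $\reu$. This last argument does not involve $h$, so it applies to every $\lambda$ with $\Re\lambda>0$.

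\smallskip
\emph{Step 3: Removing the cut-off.} Let $\chi\in C_0^\infty(\R^n;[0,1])$ equal $1$ near the origin. Let $\eta$ be continuous, equal to $0$ on $(0,1]$, equal to $1$ on $[3/2,\infty)$, and affine on $[1,3/2]$. For $0<2\eps<R$ and $M>0$, insert
\[
 \theta(t,x):=\chi(x/M)\big(\eta(t/\eps)-\eta(t/R)\big)
\]
in \eqref{eq:green}. By \eqref{eq:slab},
\[
 |\dual{\theta u}{G}|\lesssim\iint|\nabla\theta|\,E
 \lesssim\frac1M\int_\eps^{3R/2}\!\!\int_{\R^n}E+\delta(\eps)+\delta(R).
\]
Let $M\to\infty$, and then $\eps\to0$ and $R\to\infty$. Dominated convergence on the left gives $\dual uG=0$.

\smallskip
\emph{Step 4: The Laplace transform.} Keep $g$ fixed and let $\phi(t):=\dual{u(t,\cdot)}{g}$. By Step~2,
\[
 \Phi(z):=\int_0^\infty e^{-zt}\phi(t)\,dt
\]
converges absolutely for $\Re z>0$, and so is holomorphic there. By Step~3, $\Phi(\bar\lambda)=0$ for all $\lambda\in\Omega$. Hence $\Phi\equiv0$. On the line $\Re z=1$ this says that the integrable function $1_{(0,\infty)}(t)e^{-t}\phi(t)$ has zero Fourier transform, so $\phi=0$ almost everywhere. Thus $u$ annihilates all products $\psi(t)g(x)$ of test functions, and $u=0$.
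\end{proof}

\begin{rem}
In case (i), the trace condition on $u$ served only to obtain $\|\av_tu\|_p\to0$ as $t\to0$. Since $\av_tu\le Nu\in L^p$, this also follows if $\fint_{t/2}^{2t}|u(s,\cdot)|\,ds\to0$ in $L^1_{loc}(\R^n)$. So the variant with $L^p_{loc}$ convergence considered in \cite{AE} is covered as well.
\end{rem}

\section{The tangential equation}\label{sec:tangential}

\subsection{Solvability in \texorpdfstring{$W^{1,2}$}{W(1,2)}}\label{sec:LM}

For $\lambda\in\C$ and $h\in W^{1,2}(\R^n)$ put
\[
 \nabla_\lambda h:=[-\lambda h,\nabla_xh],\qquad
 \cL_\lambda h:=\lambda(A\nabla_\lambda h)_\perp-\div_x(A\nabla_\lambda h)_\parallel.
\]
Then $\nabla(e^{-\lambda t}h)=e^{-\lambda t}\nabla_\lambda h$. As $A$ does not depend on $t$, we also have $\cL(e^{-\lambda t}h)=e^{-\lambda t}\cL_\lambda h$. In weak form,
\begin{equation}\label{eq:form}
 \dual{\cL_\lambda h}{k}=\dual{A\nabla_\lambda h}{\nabla_{-\bar\lambda}k},\qquad h,k\in W^{1,2}(\R^n).
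\end{equation}
Defining $(\cL^*)_\lambda$ in the same way from $A^*$, we see that
\begin{equation}\label{eq:adjoint}
 \dual{(\cL^*)_\lambda h}{k}=\dual{h}{\cL_{-\bar\lambda}k}.
\end{equation}

For $\lambda=i$ we have $-\bar\lambda=\lambda$, so \eqref{eq:accretive} applied to $\nabla_ih\in\cH$ gives
\begin{equation}\label{eq:coercive}
 \Re\dual{\cL_ih}{h}\ge\kappa\|h\|_{W^{1,2}}^2.
\end{equation}
The form \eqref{eq:form} is norm continuous in $\lambda$. Hence $\cL_\lambda$ and $(\cL^*)_\lambda$ are coercive with constant $\kappa/2$ for all $\lambda$ in a small open disc $\Delta$ centred at $i$. By the Lax--Milgram lemma they are isomorphisms $W^{1,2}\to W^{-1,2}$. Note that $\Delta$ is invariant under $\lambda\mapsto-\bar\lambda$.

We shall apply Proposition~\ref{prop:criterion} with
\begin{equation}\label{eq:choice}
 \Omega:=\Delta\cap\{\Re\lambda>0\},\qquad h:=\big((\cL^*)_\lambda\big)^{-1}g.
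\end{equation}
Equation \eqref{eq:separated} holds by construction, so only the integrability of $h$ is left to check.

\subsection{The hypothesis on \texorpdfstring{$p$}{p}}\label{sec:resolvent}

Following \cite{AAM}, define
\[
 D[f_\perp,f_\parallel]:=[\div_xf_\parallel,-\nabla_xf_\perp],\qquad
 B[(A\xi)_\perp,\xi_\parallel]:=[\xi_\perp,(A\xi)_\parallel].
\]
The second formula determines a bounded matrix function $B$, because \eqref{eq:accretive} makes the upper left block of $A$ boundedly invertible. With maximal domain in $L^2$, the operator $DB$ is bisectorial and its range has closure $\cH$. In particular, its spectrum lies in a closed double sector of angle less than $\pi/2$ around the real axis. We shrink $\Delta$ so that it misses this sector and the corresponding one for $\cL^*$.

For $T\in\{D,DB\}$, the pre-Hardy space $\IH^q_T$ is the subspace of $\cH$ on which a conical square function adapted to $T$ has finite $L^q$ norm. By definition, $\cH_{\cL}$ consists of those $q$, between $\frac{n}{n+1}$ and an exponent $p_+(DB)>2$, for which $\IH^q_{DB}=\IH^q_D$ with equivalent norms. We need two basic properties of these spaces, both valid for every $1<q<\infty$; see \cite[Section~4]{AS} and the review in \cite{AM}.
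\begin{enumerate}
\item[(a)] $\IH^q_D=\cH\cap L^q$, with norm equivalent to the $L^q$ norm.
\item[(b)] If $b$ is bounded and holomorphic on an open double sector of larger angle than that of $DB$, then $b(DB)$ is bounded on $\IH^q_{DB}$.
\end{enumerate}
We use (b) only for $b(z)=(\lambda-z)^{-1}$. For $q>1$ in $\cH_{\cL}$ and $\lambda\in\Delta$, it gives
\begin{equation}\label{eq:resolvent}
 \|(\lambda-DB)^{-1}f\|_q\le C_{\lambda,q}\|f\|_q,\qquad f\in\cH\cap L^q.
\end{equation}
Nothing else about $\cH_{\cL}$ will be used.

\begin{lem}\label{lem:Lq}
Let $q>1$ belong to $\cH_{\cL}$ and let $\lambda\in\Delta$. Then $\|\cL_\lambda^{-1}g\|_{W^{1,q}}\lesssim\|g\|_q$ for all $g\in C_0^\infty(\R^n)$.
\end{lem}

\begin{proof}
Let $k:=\cL_\lambda^{-1}g$, $\xi:=\nabla_\lambda k$ and $f:=[(A\xi)_\perp,\nabla_xk]\in\cH$. Then $Bf=[-\lambda k,(A\xi)_\parallel]$, so that in the sense of distributions
\[
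 (\lambda-DB)f=\big[\lambda(A\xi)_\perp-\div_x(A\xi)_\parallel,\ \lambda\nabla_xk-\lambda\nabla_xk\big]=[g,0].
\]
Thus $f$ is in the domain of $DB$ and $f=(\lambda-DB)^{-1}[g,0]$. Since $[g,0]\in\cH\cap L^q$, \eqref{eq:resolvent} gives $\|f\|_q\lesssim\|g\|_q$. Finally, $\nabla_xk=f_\parallel$ and $k=-\lambda^{-1}(Bf)_\perp$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

Lemma~\ref{lem:Lq} for $\cL^*$ and $q=p'$ shows that the function $h$ in \eqref{eq:choice} belongs to $W^{1,p'}$. Apply Proposition~\ref{prop:criterion}(i). \qed

\subsection{Proof of Theorem~\ref{thm:R}}

Let $h$ be as in \eqref{eq:choice}. Given $\varphi\in C_0^\infty(\R^n)$, put $k:=\cL_{-\bar\lambda}^{-1}\varphi$. By \eqref{eq:adjoint} and Lemma~\ref{lem:Lq} with $q=p$,
\[
 |\dual h\varphi|=|\dual gk|\le\|g\|_{p'}\|k\|_p\lesssim\|g\|_{p'}\|\varphi\|_p.
\]
Hence $h\in L^{p'}$. Apply Proposition~\ref{prop:criterion}(ii). \qed

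\section{The case \texorpdfstring{$p\ge2$}{p at least 2}}\label{sec:large}

Here $p'\le2$, so the integrability of $h$ is only a matter of decay at infinity. We obtain it by the familiar exponential weight argument of Davies \cite{Dav}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Section~\ref{sec:test} uses only \eqref{eq:garding}, and Section~\ref{sec:LM} uses only \eqref{eq:coercive}. The latter follows from the former: apply \eqref{eq:garding} to $e^{-it}\psi(t/T)h(x)$, where $\psi\in C_0^\infty(\R)$ and $\|\psi\|_2=1$, divide by $T$, and let $T\to\infty$. So it suffices to show that the function $h$ in \eqref{eq:choice} lies in $W^{1,p'}$.

For $0<\sigma<1$ and $j\ge1$ let $\rho(x):=e^{\sigma\min(|x|,j)}$. Put $k:=\rho h$ and $r:=[0,h\nabla_x\rho]$, so that $|r|\le\sigma|k|$. Testing the equation for $h$ with $\rho^2h$ gives
\[
 \Re\dual{\rho g}{k}
 =\Re\dual{A^*(\nabla_\lambda k-r)}{\nabla_{-\bar\lambda}k+r}
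 \ge(\kappa/2-C\sigma)\|k\|_{W^{1,2}}^2,
\]
with $C$ independent of $\sigma$ and $j$. Fix $\sigma$ with $C\sigma\le\kappa/4$. Then $\|\rho h\|_2+\|\rho\nabla_xh\|_2\lesssim\|e^{\sigma|x|}g\|_2$, uniformly in $j$. Letting $j\to\infty$, we find that $e^{\sigma|x|}(|h|+|\nabla_xh|)\in L^2$. Since $p'\le2$, H\"older's inequality gives $h\in W^{1,p'}$, and both parts of Proposition~\ref{prop:criterion} apply.
\end{proof}

\section{A technical lemma}\label{sec:technical}

\begin{lem}\label{lem:whitney}
Let $1<q<\infty$ and let $F\in W^{1,2}_{loc}(\reu)$ have trace $0$.
\begin{enumerate}
\item[(i)] If $NF\in L^q$, then $\|\av_tF\|_q$ is bounded in $t$ and tends to $0$ as $t\to0$ and as $t\to\infty$.
\item[(ii)] If $N(\nabla F)\in L^q$, then $\|\av_tF\|_q\lesssim t\,\|N(\nabla F)\|_q$ for all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\av_tF\le NF$, so by dominated convergence it suffices to check both limits almost everywhere. The limit at $0$ is the hypothesis. For the other one, Tonelli's theorem and H\"older's inequality give
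\[
 \av_tF(x)\le2^n\fint_{B(x,2t)}\av_tF\lesssim t^{-n/q}\|NF\|_q.
\]

(ii) Fix $x$ such that $\av_tF(x)\to0$ as $t\to0$, and let $c(t)$ be the mean of $F$ on $W(t,x)$. By Poincar\'e's inequality,
\[
 \fint_{W(t,x)}|F-c(t)|\lesssim t\,N(\nabla F)(x).
\]
The intersection of $W(t,x)$ and $W(t/2,x)$ fills a fixed proportion of each, so $|c(t)-c(t/2)|\lesssim t\,N(\nabla F)(x)$. As $c(2^{-j}t)\to0$, summing a geometric series yields $|c(t)|\lesssim t\,N(\nabla F)(x)$. Therefore $\av_tF(x)\lesssim t\,N(\nabla F)(x)$ for almost every $x$, and we take $L^q$ norms.
\end{proof}

\end{document}
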